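\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\HH{\operatorname{HH}}
\def\Ku{\operatorname{Ku}}
\def\GL{\operatorname{GL}}
\def\Supp{\operatorname{Supp}}

\begin{document}

\title[Orthogonal objects and Fano threefolds]{Orthogonal objects in fractional Calabi--Yau categories with an application to Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

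\begin{abstract}
We bound from below the dimension of the graded space of morphisms between two objects, in terms of their Harder--Narasimhan factors, for a class of fractional Calabi--Yau categories of dimension less than three. We deduce that these categories contain no phantoms. As an application, we show that the Kuznetsov component admits no nontrivial semiorthogonal decomposition for every smooth cubic threefold, quartic double solid, double Veronese cone, and prime Fano threefold of genus $6$ or $8$.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Fano variety is usually studied by splitting off a few exceptional bundles and examining what remains, the Kuznetsov component. For a cubic threefold $X$ this gives
\[
D^b(X)=\langle \Ku(X),\cO_X,\cO_X(1)\rangle .
\]
A basic question is whether the process has ended, that is, whether $\Ku(X)$ is indecomposable. It matters, for instance, in Kuznetsov's approach to rationality \cite{Kuz16}, which is phrased in terms of maximal decompositions. Two known indecomposability results are closest to this question. A connected Calabi--Yau category is indecomposable, by an argument of Bridgeland \cite{Bri99}; see \cite{Kuz19}. The derived category of a smooth projective curve of positive genus is indecomposable, by a theorem of Okawa \cite{Oka11}, which Kawatani and Okawa \cite{KO15} extended to varieties with enough sections of the canonical bundle.

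Neither argument applies to the cubic threefold. Its Kuznetsov component is not the derived category of a variety, and its Serre functor satisfies only $S^3\cong[5]$. Such a relation is no obstacle to a decomposition, as Dynkin quivers show. The Euler form is no obstacle either, since it has a semiorthogonal basis. Moreover, a component could be a phantom, that is, a nonzero admissible subcategory with vanishing Grothendieck group and Hochschild homology. These occur even on rational surfaces \cite{Kra24}.

Our main tool, proved in section \ref{sec:bound}, is an estimate which remains useful for objects whose class is zero. The terminology is recalled in section \ref{sec:prelim}.

\begin{Thm1}
Let $\cC$ be a proper enhanced triangulated category whose Serre functor satisfies $S^q\cong[p]$, with $q>0$ and $p/q<3$. Assume that the numerical Grothendieck group has rank two and that $\chi(v,v)<0$ for all its nonzero elements. Let $A_j$ and $B_i$ be the Harder--Narasimhan factors of two objects $A$ and $B$ for a nondegenerate Serre-invariant stability condition. Then
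\[
\sum_{n\in\Z}\dim\Hom(B,A[n])\ \geq\ \sum_{i,j}|\chi(B_i,A_j)| .
\]
\end{Thm1}

The proof uses the spectral sequence of the two filtrations. In homological dimension two, the $\Ext^1$-terms of such a spectral sequence survive. This is the principle behind Mukai's lemma \cite{Muk87,HMS08}. Versions of it are applied to Kuznetsov components in \cite{BMMS12,PY22} and to admissible subcategories of surfaces in \cite{Pir23}. The new step is to replace the survival of individual terms by a signed count over an interval of phases of length one. The count can only increase from page to page, and on the first page it is computed by the Euler form.

In section \ref{sec:sod} we use Theorem 1 to find the possible semiorthogonal components of $\cC$. None of them is a phantom. In section \ref{sec:fano} we rule out the remaining possibilities for Fano threefolds and obtain the following.

\begin{Thm2}
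Let $X$ be a smooth complex Fano threefold of Picard rank one. Assume that $X$ has index two and degree at most $4$, or index one and genus between $6$ and $10$. Then $\Ku(X)$ has no nontrivial semiorthogonal decomposition. In particular, it contains no phantom.
\end{Thm2}

In degree $4$ and in genus $7$, $9$ and $10$, the Kuznetsov component is the derived category of a curve and the statement is Okawa's. To our knowledge, the other five cases are new. No generality assumption is made on $X$. Whether a Fano threefold can contain a phantom anywhere in its derived category is asked in \cite[Problem 21]{EHKMPS}. Theorem 2 excludes phantoms inside these Kuznetsov components, but it does not settle that larger problem.

\section{Preliminaries}
\label{sec:prelim}

We work over $\C$. Throughout, $\cC$ is the homotopy category of a pretriangulated dg category. We write $\Hom^\bullet(B,A)=\bigoplus_n\Hom(B,A[n])$. We assume that $\cC$ is \textbf{proper}, meaning that these spaces are finite-dimensional, and that it has a \textbf{Serre functor}, that is, an autoequivalence $S$ with natural isomorphisms
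\[
\Hom(B,A)^*\cong\Hom(A,S(B)).
\]
The Euler form $\chi(B,A)=\sum_n(-1)^n\dim\Hom(B,A[n])$ then satisfies
\begin{equation}\label{eq:serre}
\chi(v,w)=\chi(w,Sv).
\end{equation}
Its left and right kernels therefore agree. The quotient of $K_0(\cC)$ by this kernel is the \textbf{numerical Grothendieck group} $N(\cC)$. We put $N_\R=N(\cC)\otimes\R$.

A \textbf{semiorthogonal decomposition} $\cC=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories such that $\Hom^\bullet(\cB,\cA)=0$ and every object $E$ fits in an exact triangle $B\to E\to A$ with $B\in\cB$ and $A\in\cA$. It is \textbf{nontrivial} if both subcategories are nonzero, and \textbf{completely orthogonal} if also $\Hom^\bullet(\cA,\cB)=0$. We call $\cC$ \textbf{indecomposable} if it has no nontrivial semiorthogonal decomposition.

A \textbf{stability condition} $\sigma=(Z,\cP)$ will always be a Bridgeland stability condition \cite{Bri07} whose central charge factors through $N(\cC)$ and which has the support property. Thus $\cP(\phi)$ is the category of semistable objects of phase $\phi$, and $\cP(\phi+1)=\cP(\phi)[1]$. A nonzero $V\in\cP(\phi)$ has $Z(V)\in\R_{>0}e^{i\pi\phi}$, and we write $\phi(V)=\phi$. There are no nonzero morphisms from $\cP(\phi)$ to $\cP(\phi')$ for $\phi>\phi'$. Every nonzero object $A$ is an iterated extension of its \textbf{Harder--Narasimhan factors} $A_1,\dots,A_m$. These are semistable, with $\phi(A_1)>\dots>\phi(A_m)$, and $A_1$ is the first step of the filtration. We call $\sigma$ \textbf{nondegenerate} if $Z:N_\R\to\C$ is an isomorphism.

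The universal cover of $\GL_2^+(\R)$ consists of the pairs $(M,h)$, where $M\in\GL_2^+(\R)$ and $h:\R\to\R$ is an increasing function with $h(\phi+1)=h(\phi)+1$ and $Me^{i\pi\phi}\in\R_{>0}e^{i\pi h(\phi)}$. Such a pair sends $(Z,\cP)$ to $(M^{-1}Z,\cP\circ h)$. This action commutes with autoequivalences and does not change Harder--Narasimhan factors. Following \cite{PY22}, we call $\sigma$ \textbf{Serre-invariant} if there is a pair $(M,h)$ with
\[
Z\circ S=M\circ Z,\qquad S(\cP(\phi))=\cP(h(\phi)).
\]

For $\theta\in\R$, let $\cC(\theta)$ be the full subcategory of objects all of whose Harder--Narasimhan factors have phase in $\theta+\Z$. The next fact is standard, and will be needed in section \ref{sec:sod}.

\begin{lem}\label{lem:slice}
The subcategory $\cC(\theta)$ is triangulated. If $\theta-\theta'\notin\Z$, then $\cC(\theta)\cap\cC(\theta')=0$.
\end{lem}

\begin{proof}
The category $\cP((\theta-1,\theta])$ is the heart of a bounded t-structure. An object of this heart lies in $\cP(\theta)$ exactly when its central charge lies on the boundary ray $\R_{\geq0}e^{i\pi\theta}$. Hence $\cP(\theta)$ is closed under subobjects, quotients and extensions in the heart. The objects of $\cC(\theta)$ are those whose cohomology objects lie in $\cP(\theta)$, so the long exact sequence of cohomology gives the first claim. The second follows from the uniqueness of Harder--Narasimhan factors.
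\end{proof}

\section{A lower bound for morphism spaces}
\label{sec:bound}

\begin{defn}
We say that $\cC$ is \textbf{negative of dimension $s$} if
\begin{enumerate}
\item $N(\cC)$ has rank two and the quadratic form $\chi(v,v)$ is negative definite;
\item $S^q\cong[p]$ for some integers $p$ and $q>0$ with $s=p/q$;
\item $\cC$ has a Serre-invariant stability condition.
\end{enumerate}
\end{defn}

In this section and the next, $\cC$ is negative of dimension $s<3$, and we put
\[
c=\frac{s-1}{2}.
\]
Our goal here is Theorem 1, which we restate.

\begin{thm}\label{thm:bound}
Let $\sigma$ be a nondegenerate Serre-invariant stability condition on $\cC$. If $A$ and $B$ have Harder--Narasimhan factors $A_j$ and $B_i$, then
\[
\dim\Hom^\bullet(B,A)\geq\sum_{i,j}|\chi(B_i,A_j)|.
\]
\end{thm}

We begin by checking that such a $\sigma$ exists and putting it in a normal form. We then compute the Euler form on semistable objects, and finally pass to arbitrary objects.

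\begin{lem}\label{lem:nondeg}
There is a nondegenerate Serre-invariant stability condition on $\cC$.
\end{lem}

\begin{proof}
Let $\sigma$ be Serre-invariant and degenerate. Since $Z\neq0$, its kernel is a line in $N_\R$, and this line is preserved by $S$. Now $S$ is an isometry of the definite form $\chi(v,v)$. It does not have $-1$ as an eigenvalue, because $\chi(v,Sv)=\chi(v,v)\neq0$ for $v\neq0$. So $S$ is the identity on the kernel of $Z$ and on its orthogonal complement, hence on $N_\R$.

The image of $Z$ is a line, so the phases of all nonzero semistable objects lie in one coset $\phi_0+\Z$. Since $Z\circ S=Z$, the number $m=h(\phi_0)-\phi_0$ is an even integer. Thus $S[-m]$ fixes $\sigma$ and acts trivially on $N(\cC)$. By Bridgeland's deformation theorem \cite{Bri07} and the support property, the map sending a stability condition to its central charge in $\Hom(N(\cC),\C)$ is a local homeomorphism. Therefore $S[-m]$ fixes every stability condition near $\sigma$. Some of these are nondegenerate.
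\end{proof}

The following normal form is a stability condition of Gepner type in the sense of Toda \cite{Tod14}; compare also \cite{KOT21}.

\begin{lem}\label{lem:normal}
After acting by the universal cover of $\GL_2^+(\R)$, a nondegenerate Serre-invariant stability condition satisfies
\[
|Z(v)|^2=-\chi(v,v),\qquad Z(Sv)=e^{i\pi s}Z(v),\qquad S(\cP(\phi))=\cP(\phi+s).
\]
\end{lem}

\begin{proof}
Any two positive definite quadratic forms on the plane are related by an element of $\GL_2^+(\R)$, so we can arrange the first equality. Then $M=ZSZ^{-1}$ is an isometry with positive determinant, hence a rotation. Its lift $h$ is a translation $\phi\mapsto\phi+t$. Applying $S^q\cong[p]$ to a nonzero semistable object gives $qt=p$, so $t=s$.
\end{proof}

From now on $\sigma$ is normalized in this way.

\begin{lem}\label{lem:euler}
We have $0<c<1$. There is a constant $\kappa>0$ such that, for all nonzero semistable objects $V$ and $W$, with $\delta=\phi(W)-\phi(V)$,
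\begin{enumerate}
\item $\Hom(V,W)=0$ unless $0\leq\delta\leq s$;
\item $\chi(V,W)=\kappa\,|Z(V)|\,|Z(W)|\,\sin\pi(\delta-c)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Hom(V,W)\neq0$, then $\Hom(W,S(V))\neq0$. Hence $\phi(V)\leq\phi(W)\leq\phi(V)+s$, which is (1). As $\chi(V,V)<0$, there is an odd $n$ with $\Hom(V,V[n])\neq0$. By (1) we have $1\leq n\leq s$, so $s\geq1$.

Identify $N_\R$ with $\C$ by means of $Z$. The symmetric part of $\chi$ is then $-\operatorname{Re}(\bar vw)$, and its skew part is $b\operatorname{Im}(\bar vw)$ for some $b\in\R$. So, whenever $\bar vw=|v||w|e^{i\pi\delta}$,
\[
\chi(v,w)=|v||w|\,u(\delta),\qquad u(\delta)=-\cos\pi\delta+b\sin\pi\delta .
\]
Equation \eqref{eq:serre} says that $u(\delta)=u(s-\delta)$ for all real $\delta$. Consequently,
\[
u(\delta)=\kappa\cos\pi(\delta-s/2)=\kappa\sin\pi(\delta-c)
\]
for some $\kappa\in\R$. Evaluating at $\delta=1$ gives $\kappa\sin\pi c=1$. Since $1\leq s<3$, we have $0\leq c<1$. It follows that $c>0$ and $\kappa>0$.
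\end{proof}

Define a sign function on $\R$ by
\[
\varepsilon(t)=
\begin{cases}
+1 & \text{if } c\leq t<c+1,\\
-1 & \text{otherwise.}
\end{cases}
\]
Two numbers at distance more than one cannot both lie in $[c,c+1)$. Hence
\begin{equation}\label{eq:sign}
\varepsilon(t)+\varepsilon(t')\leq0\qquad\text{whenever } t'-t>1 .
\end{equation}

\begin{lem}\label{lem:window}
For nonzero semistable objects $V$ and $W$,
\[
\sum_{n\in\Z}\varepsilon\bigl(\phi(W)-\phi(V)+n\bigr)\dim\Hom(V,W[n])=|\chi(V,W)|.
\]
\end{lem}

\begin{proof}
Neither side changes when $W$ is shifted, so we may assume that $\delta=\phi(W)-\phi(V)$ lies in $[c,c+1)$. Since $c<1$ and $s=2c+1$, we have
\[
\delta-2<c-1<0,\qquad \delta+2\geq c+2>s .
\]
By lemma \ref{lem:euler}(1), $\Hom(V,W[n])=0$ for $|n|\geq2$. The left side is therefore
\[
-\dim\Hom(V,W[-1])+\dim\Hom(V,W)-\dim\Hom(V,W[1])=\chi(V,W).
\]
This is nonnegative by lemma \ref{lem:euler}(2).
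\end{proof}

Next we show that counts of this kind behave well in a filtered complex.

\begin{lem}\label{lem:filtered}
Let $K=F^1\supset\dots\supset F^{N+1}=0$ be a filtered complex of vector spaces whose graded pieces have finite-dimensional total cohomology. For any real numbers $w_1<\dots<w_N$,
\[
\sum_n\dim H^n(K)\ \geq\ \sum_{a,n}\varepsilon(w_a+n)\dim H^n(F^a/F^{a+1}).
\]
\end{lem}

\begin{proof}
Index the spectral sequence of the filtration by the filtration degree $a$ and the total degree $n$. Thus $E_1^{a,n}=H^n(F^a/F^{a+1})$, and the differentials are
\[
d_r^{a,n}:E_r^{a,n}\to E_r^{a+r,n+1},\qquad r\geq1 .
\]
Put $e_r=\sum_{a,n}\varepsilon(w_a+n)\dim E_r^{a,n}$. In passing to the next page, each differential lowers the dimensions of its source and of its target by its rank. So
\[
e_{r+1}=e_r-\sum_{a\leq N-r}\ \sum_n\bigl(\varepsilon(w_a+n)+\varepsilon(w_{a+r}+n+1)\bigr)\operatorname{rank}d_r^{a,n}.
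\]
As $w_{a+r}>w_a$, the two arguments of $\varepsilon$ differ by more than one. By \eqref{eq:sign}, $e_{r+1}\geq e_r$. The filtration is finite, so
\[
\sum_n\dim H^n(K)=\sum_{a,n}\dim E_\infty^{a,n}\geq e_\infty\geq e_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bound}]
Order the factors of $A$ and of $B$ by decreasing phase. Taking iterated cones in the dg enhancement, we represent $A$ by a one-sided twisted complex $(\bigoplus_jA_j,\alpha)$. The nonzero components of $\alpha$ are morphisms $A_j\to A_{j'}$ of degree one with $j'<j$. We represent $B$ by $(\bigoplus_iB_i,\beta)$ in the same way. Then $\Hom^\bullet(B,A)$ is the cohomology of
\[
K=\bigoplus_{i,j}\Hom_{\mathrm{dg}}(B_i,A_j),\qquad Df=df+\alpha f-(-1)^{\deg f}f\beta .
\]

Give the summand indexed by $(i,j)$ the weight $\phi(A_j)-\phi(B_i)$. Composition with $\alpha$ strictly raises the phase of the target, and composition with $\beta$ strictly lowers the phase of the source. Both operations therefore strictly raise the weight.

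Let $w_1<\dots<w_N$ be the weights that occur, and let $F^a$ be the sum of the summands of weight at least $w_a$. This is a filtration by subcomplexes, and
\[
H^n(F^a/F^{a+1})=\bigoplus_{\phi(A_j)-\phi(B_i)=w_a}\Hom(B_i,A_j[n]).
\]
Lemmas \ref{lem:filtered} and \ref{lem:window} now give
\begin{align*}
\dim\Hom^\bullet(B,A)&\geq\sum_{i,j}\sum_n\varepsilon\bigl(\phi(A_j)-\phi(B_i)+n\bigr)\dim\Hom(B_i,A_j[n])\\
&=\sum_{i,j}|\chi(B_i,A_j)| .\qedhere
\end{align*}
\end{proof}

\begin{rmk}
The obvious lower bound for $\dim\Hom^\bullet(B,A)$ is $|\sum_{i,j}\chi(B_i,A_j)|$, which vanishes whenever $A$ belongs to a phantom. The point of theorem \ref{thm:bound} is that the absolute value can be moved inside the sum.
\end{rmk}

\section{Semiorthogonal decompositions}
\label{sec:sod}

We keep the category $\cC$ and the normalized stability condition of the previous section. The lower bound severely restricts pairs of orthogonal objects.

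\begin{cor}\label{cor:orth}
Let $A$ and $B$ be nonzero objects with $\Hom^\bullet(B,A)=0$. Then there is a $\theta\in\R$ such that $B\in\cC(\theta)$ and $A\in\cC(\theta+c)$.
\end{cor}

\begin{proof}
By theorem \ref{thm:bound}, $\chi(B_i,A_j)=0$ for all $i$ and $j$. By lemma \ref{lem:euler}(2), this means that $\phi(A_j)-\phi(B_i)\in c+\Z$ for all $i$ and $j$. Take $\theta=\phi(B_1)$.
\end{proof}

\begin{prop}\label{prop:sod}
If $\cC=\langle\cA,\cB\rangle$ is a nontrivial semiorthogonal decomposition, then
\[
\cB=\cC(\theta),\qquad \cA=\cC(\theta+c)
\]
for some $\theta\in\R$.
\end{prop}

\begin{proof}
Choose nonzero objects $A_0\in\cA$ and $B_0\in\cB$, and let $\theta$ be given by corollary \ref{cor:orth} for this pair. Applying the corollary to $B_0$ and an arbitrary nonzero object of $\cA$ shows that $\cA\subset\cC(\theta+c)$. Using $A_0$ in the same way shows that $\cB\subset\cC(\theta)$.

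For the reverse inclusions, consider the triangle $B\to E\to A$ attached to an object $E$. Suppose that $E\in\cC(\theta)$. Then $A\in\cC(\theta)$, because this subcategory is triangulated by lemma \ref{lem:slice}. But $A$ also lies in $\cC(\theta+c)$, and $c\notin\Z$. So $A=0$ and $E\in\cB$. Likewise, if $E\in\cC(\theta+c)$, then $B$ lies in $\cC(\theta+c)\cap\cC(\theta)=0$, and $E\in\cA$.
\end{proof}

\begin{cor}
Every nonzero component of a semiorthogonal decomposition of $\cC$ contains an object with nonzero class in $N(\cC)$. In particular, $\cC$ contains no phantom.
\end{cor}

\begin{proof}
By proposition \ref{prop:sod}, a component contains the Harder--Narasimhan factors of each of its objects. These have nonzero central charge.
\end{proof}

The Serre functor permutes the subcategories $\cC(\theta)$. For the values of $s$ that occur in our application, this leaves only two kinds of decomposition.

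\begin{prop}\label{prop:dichotomy}
Let $\cC=\langle\cA,\cB\rangle$ be a nontrivial semiorthogonal decomposition.
\begin{enumerate}
\item If $s=2$, then the decomposition is completely orthogonal.
\item If $s=5/3$ or $s=7/3$, then $S(\cA)=\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
By lemma \ref{lem:normal}, $S(\cC(t))=\cC(t+s)$ for all $t$. Let $\theta$ be as in proposition \ref{prop:sod}. If $s=2$, then $S(\cB)=\cB$. For $A\in\cA$ and $B\in\cB$ we therefore have
\[
\Hom(A,B)\cong\Hom(S^{-1}(B),A)^*=0 .
\]
In the second case, $c$ is $1/3$ or $2/3$, so $c+s=3c+1$ is an integer. Hence $S(\cA)=\cC(\theta+c+s)=\cC(\theta)=\cB$.
\end{proof}

\section{An application: indecomposability of Kuznetsov components}
\label{sec:fano}

Let $X$ be a smooth complex Fano threefold with $\operatorname{Pic}X=\Z H$, where $H$ is ample. If $-K_X=2H$, then $X$ has index two and degree $d=H^3$. If $-K_X=H$, then $X$ has index one and genus $g$, where $H^3=2g-2$. In index two, and in index one with $6\leq g\leq10$, there is a standard exceptional pair of vector bundles $(E_1,E_2)$ on $X$. It is $(\cO_X,\cO_X(H))$ in index two, and it consists of the Mukai bundle and $\cO_X$ in index one; see \cite{Kuz09,BLMS23}. The Kuznetsov component is defined by
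\[
D^b(X)=\langle\Ku(X),E_1,E_2\rangle .
\]
It is proper, inherits a dg enhancement, and has a Serre functor. We now prove Theorem 2.

\begin{thm}\label{thm:fano}
If $X$ has index two and $d\leq4$, or index one and $6\leq g\leq10$, then $\Ku(X)$ is indecomposable.
\end{thm}

The proof rests on four families: double Veronese cones ($d=1$), quartic double solids ($d=2$), cubics ($d=3$) and Gushel--Mukai threefolds ($g=6$). We collect the known facts that we need about them.

\begin{prop}\label{prop:known}
For $X$ in one of these four families, $N(\Ku(X))$ has rank two and $\Ku(X)$ has a Serre-invariant stability condition. The Serre functor, the form $\chi(v,v)$ in a suitable basis, and the Hodge number $h^{2,1}(X)$ are as follows.
\[
\begin{array}{c|c|c|c|c}
X & \text{Serre functor} & s & \chi(v,v) & h^{2,1}\\ \hline
d=1 & S^3\cong[7] & 7/3 & -x^2-xy-y^2 & 21\\
d=2 & S^2\cong[4] & 2 & -x^2-2xy-2y^2 & 10\\
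d=3 & S^3\cong[5] & 5/3 & -x^2-3xy-3y^2 & 5\\
g=6 & S^2\cong[4] & 2 & -x^2-y^2 & 10
\end{array}
\]
In particular, $\Ku(X)$ is negative of dimension $s<3$.
\end{prop}

The Serre functors are computed in \cite{Kuz19,KP18} and the Euler forms in \cite{Kuz09,KP18}. The stability conditions were constructed by Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS23}. Their Serre-invariance was proved by Pertusi and Yang in index two \cite[Section 5]{PY22}, and by Pertusi and Robinett in genus $6$ \cite{PR23}. For the Hodge numbers, see \cite{IP99}.

It remains to exclude the two alternatives in proposition \ref{prop:dichotomy}. The first is excluded by the connectedness of $\Ku(X)$. This is known from computations of Hochschild cohomology \cite{KuzHH,KP18}, and we include a direct proof.

\begin{lem}\label{lem:connected}
The category $\Ku(X)$ has no nontrivial completely orthogonal decomposition.
\end{lem}

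\begin{proof}
The left adjoint of the inclusion of $\Ku(X)$ is the composite of left mutations $\pi=L_{E_1}L_{E_2}$. For a closed point $x$, put $P_x=\pi(\cO_x)$. There is an exact triangle $Q_x\to\cO_x\to P_x$, where $Q_x$ is an extension of the two objects
\[
\Hom^\bullet(E_2,\cO_x)\otimes E_2\qquad\text{and}\qquad\Hom^\bullet(E_1,L_{E_2}\cO_x)\otimes E_1 .
\]
The graded space $\Hom^\bullet(E_2,\cO_x)$ lies in degree $0$. Hence $L_{E_2}\cO_x$ has cohomology sheaves in degrees $-1$ and $0$, and $\Hom^\bullet(E_1,L_{E_2}\cO_x)$ lies in degrees at least $-1$. So $Q_x$ is an iterated extension of objects $E_i[m]$ with $m\leq1$.

Since $E_i$ is locally free on a smooth threefold, $\Hom(\cO_x,E_i[m])=0$ for $m\neq3$. Thus $\Hom(\cO_x,Q_x)=\Hom(\cO_x,Q_x[1])=0$, and
\[
\Hom(P_x,P_x)\cong\Hom(\cO_x,P_x)\cong\Hom(\cO_x,\cO_x)=\C .
\]

Suppose that $\Ku(X)=\cA\oplus\cB$. Each $P_x$ is nonzero and indecomposable, so it lies in exactly one summand. Choose a classical generator $G$ of $D^b(X)$ \cite{BvB03} and write $\pi(G)=G_\cA\oplus G_\cB$. These two objects generate $\cA$ and $\cB$ respectively. For $F\in\Ku(X)$ we have $\Hom^\bullet(P_x,F)\cong\Hom^\bullet(\cO_x,F)$, which is nonzero exactly when $x\in\Supp F$. Therefore $x\in\Supp G_\cA$ if and only if $P_x\in\cA$, and similarly for $\cB$. So $X$ is the disjoint union of the two closed sets $\Supp G_\cA$ and $\Supp G_\cB$. As $X$ is connected, one of $\cA$ and $\cB$ is zero.
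\end{proof}

\begin{lem}\label{lem:parity}
If $\Ku(X)=\langle\cA,\cB\rangle$ with $S(\cA)=\cB$, then $h^{2,1}(X)$ is even.
\end{lem}

\begin{proof}
The inverse Serre functor of $\Ku(X)$ is $\pi(-\otimes\omega_X^{-1})[-3]$, which is of Fourier--Mukai type. It therefore induces a quasi-equivalence between the enhancements of $\cB$ and $\cA$, and so $\HH_1(\cA)\cong\HH_1(\cB)$. Hochschild homology is additive for semiorthogonal decompositions \cite{KuzHH}, and an exceptional object contributes only in degree zero. Hence $\dim\HH_1(X)=2\dim\HH_1(\cA)$. By the Hochschild--Kostant--Rosenberg theorem, $\dim\HH_1(X)=h^{1,0}+h^{2,1}+h^{3,2}$. This equals $h^{2,1}$ because $X$ is Fano.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fano}]
Suppose first that $d=2$ or $g=6$. By propositions \ref{prop:known} and \ref{prop:dichotomy}, a nontrivial decomposition would be completely orthogonal, contrary to lemma \ref{lem:connected}.

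If $d=1$ or $d=3$, the same propositions show that a nontrivial decomposition would satisfy $S(\cA)=\cB$. This contradicts lemma \ref{lem:parity}, since $h^{2,1}$ is $21$ or $5$.

If $g=8$, then $\Ku(X)$ is equivalent to the Kuznetsov component of a smooth cubic threefold \cite{Kuz04}, which we have just treated.

Finally, for $d=4$ and for $g=7,9,10$, the category $\Ku(X)$ is equivalent to the derived category of a smooth projective curve of genus $2,7,3,2$ respectively \cite{BO95,Kuz06}. Such a category is indecomposable by \cite{Oka11}.
\end{proof}

\begin{cor}
Let $X$ be as in theorem \ref{thm:fano}. Every fully faithful exact functor from a nonzero saturated triangulated category to $\Ku(X)$ is an equivalence. In particular, if $X$ and $X'$ are smooth cubic threefolds and $\Ku(X')$ embeds fully faithfully in $\Ku(X)$, then $X'\cong X$.
\end{cor}

\begin{proof}
A saturated subcategory of a proper triangulated category is admissible \cite{BK89}. The image of the functor is thus a nonzero semiorthogonal component, so it is all of $\Ku(X)$. The category $\Ku(X')$ is saturated, being admissible in $D^b(X')$. Smooth cubic threefolds with equivalent Kuznetsov components are isomorphic by \cite{BMMS12}.
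\end{proof}

\begin{rmk}
Among the other Fano threefolds of Picard rank one, projective space, the quadric, and those with $d=5$ or $g=12$ have full exceptional collections. This leaves index one and $g\leq5$. There the numerical Grothendieck group of $\cO_X^\perp$ has rank three, so lemma \ref{lem:euler} is not available and our argument does not apply.
\end{rmk}

\end{document}
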